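\documentclass[10pt,reqno,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\UU}{\mathcal U}
\newcommand{\GG}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\nn}{\mathsf n}
\newcommand{\p}{\partial}
\newcommand{\dd}{\mathrm d}
\newcommand{\ep}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\texttt{Step~#1.}}

\title[A short proof of boundary controllability of ideal MHD]
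{A short proof of the exact boundary controllability of the incompressible ideal MHD system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kukavica and O\.za\'nski on the exact boundary
controllability of the incompressible ideal MHD system in bounded domains of Sobolev class.
The velocity and a vector potential of the magnetic field are transported as one-forms, and
they are removed by cutoff functions while they lie outside the physical domain. One argument
covers the dimensions $n=2,3$, data in $H^r$ for every $r>1+n/2$, and every control time. It
does not use the controllability of the Euler equations. The proof requires two topological
conditions, and we show that the theorem is false without either of them.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\in\{2,3\}$, be a bounded domain and let $\Omega'\subset\Omega$ be a
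subdomain. Its boundary consists of the controlled part $\Gamma\coloneqq\p\Omega'\cap\Omega$ and
the wall $\Sigma\coloneqq\p\Omega'\cap\p\Omega$. We study the ideal magnetohydrodynamic (MHD) system
\begin{equation}\label{mhd}
\begin{split}
\p_t v+v\cdot\nabla v-b\cdot\nabla b+\nabla p&=0,\\
\p_t b+v\cdot\nabla b-b\cdot\nabla v&=0,\\
\Div v=\Div b&=0\quad\text{in }\Omega',\\
v\cdot\nn=b\cdot\nn&=0\quad\text{on }\Sigma,\\
v\cdot\nn=k,\quad b\cdot\nn&=l\quad\text{on }\Gamma,
\end{split}
\end{equation}
where $\nn$ is the outer unit normal. The problem is to choose $k$ and $l$ so that a solution
joins two given states.

For the Euler equations this was done by Coron~\cite{C1} in two dimensions and by
Glass~\cite{G} in three, provided that the controls act on every component of the boundary.
Rissel and Wang~\cite{RW} controlled the MHD system in a rectangle, with an additional gradient
term in the equation for $b$. Kukavica, Novack and Vicol~\cite{KNV} removed this term and
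identified the magnetic flux through the rectangle as an obstruction. Rissel~\cite{R} then
treated curved planar domains.

The result for general three-dimensional domains is due to Kukavica and O\.za\'nski~\cite{KO},
and we know of no other proof of it. They construct solutions in analytic spaces on approximating
domains, carry the magnetic field out of $\Omega'$ piece by piece, and cancel each piece by
solving a sequence of div-curl systems. Further surgeries keep $b$ away from the set where the
background flow is compressible. The remaining velocity is controlled by the theorem of Glass,
and the planar case is treated separately by a conformal mapping. Of these ingredients we keep
only the piece-by-piece strategy.

To state the result, fix a real number $r>1+n/2$. We assume that $\Omega$ is an $H^{r+2}$
domain, that is, $\Omega=\{d>0\}$ with $d\in H^{r+2}_{\rm loc}(\R^n)$, $\p\Omega=\{d=0\}$, and
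$\nabla d\ne0$ on $\p\Omega$. We take $\Omega'$ Lipschitz and $\Gamma$ piecewise of class
$H^{r+2}$, so that traces make sense; the construction itself uses no regularity of $\Omega'$.
Set $F\coloneqq\overline{\Omega'}$, $\omega\coloneqq\Omega\setminus F$, and
\begin{gather*}
\HH_r\coloneqq\{u\in H^r(\Omega)\colon \Div u=0\text{ in }\Omega,\ u\cdot\nn=0\text{ on }\p\Omega\},\\
\NN\coloneqq\{h\in\HH_r\colon\curl h=0\},\qquad
\NN_\omega\coloneqq\{h\in\NN\colon h\text{ is a gradient in }\omega\}.
\end{gather*}
The space $\NN$ is finite-dimensional, and it is trivial if $\Omega$ is simply connected. A
\emph{strong solution} of \eqref{mhd} is one with $v,b\in C([0,T];H^r(\Omega'))$ and
$\nabla p\in L^\infty(0,T;H^{r-1}(\Omega'))$.

\begin{theorem}[Boundary controllability in 3D and 2D]\label{T01}
Let $u_0,b_0,u_1,b_1\in\HH_r$, and suppose that
\begin{enumerate}
\item[(A1)] no connected component of $\p\Omega$ is contained in $\Sigma$;
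\item[(A2)] $b_0$ and $b_1$ are orthogonal to $\NN_\omega$ in $L^2(\Omega)$.
\end{enumerate}
Then, for every $T>0$, there are $k,l\in C([0,T];H^{r-1/2}(\Gamma))$ and a strong solution of
\eqref{mhd} such that $(v,b)(0)=(u_0,b_0)$ and $(v,b)(T)=(u_1,b_1)$ in $\Omega'$. It is the only
strong solution with this initial state, these $k,l$, and the same incoming data, that is, the
same values of $v\pm b$ on the part of $\Gamma\times(0,T)$ where $k\mp l<0$.
\end{theorem}

Neither assumption can be dropped.

\begin{proposition}[Obstructions]\label{P01}
Let $u_0,b_0,u_1,b_1\in\HH_r$, and suppose that a strong solution of \eqref{mhd} joins
$(u_0,b_0)$ to $(u_1,b_1)$ in $\Omega'$.
\begin{enumerate}
\item[(i)] If $S\subset\Sigma$ is a component of $\p\Omega$ and $b_0=0$ on $S$, then $b_1=0$ on $S$.
\item[(ii)] The field $b_1-b_0$ is orthogonal to $\NN_\omega$.
\end{enumerate}
Consequently, all pairs of states in $\HH_r\times\HH_r$ can be joined if and only if {\rm(A1)}
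holds and $\NN_\omega=\{0\}$.
\end{proposition}

Our statement differs from \cite[Theorem~1.1]{KO} in three respects.

\emph{Topology.} The statement in \cite{KO} lists neither (A1) nor (A2). Read literally, it fails
for a spherical shell controlled only from the outer sphere, and for a solid torus in which
$\omega$ is a small half-ball at the boundary. By Proposition~\ref{P01}, Theorem~\ref{T01} gives
controllability for arbitrary data in every geometry in which this is true. In the other
geometries we do not decide whether two states with the same nonzero projection of $b$ onto
$\NN_\omega$ can be joined; compare the problem posed in \cite[Section~1.1]{R}.

\emph{Uniqueness.} In general $k$ and $l$ alone do not determine a solution, even if both end
states are given (see Section~\ref{sec_obs}), and we do not claim that they do. The uniqueness
proved in \cite{KO} concerns an auxiliary system on $\Omega$. We prove its counterpart in
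Lemma~\ref{L_lwp}, in addition to the uniqueness in $\Omega'$ stated above.

\emph{Regularity.} The exponents stated in \cite{KO} are $r\ge3$ for $n=3$ and $r\ge2$ for $n=2$.
We cover all of them except the endpoint $n=r=2$, which we do not prove. The argument of
\cite{KO} does not reach it either, since the construction of solutions there assumes $r\ge3$.
We expect this endpoint to be false, as the Euler equations are ill-posed in
$H^2(\R^2)$~\cite{BL}.

The proof rests on three observations. First, we may choose the equations in $\omega$ freely, and
we keep the induction equation in the form $\p_tb=\curl(v\times b)$. Then $b$ stays
divergence-free even where $v$ is not, and solutions can be constructed by Picard iteration in
the Elsasser variables. Second, consider the property that, near a given set, the velocity is a
gradient and a vector potential of $b$ vanishes. This property is carried by the flow, and it can
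be created outside $F$ by multiplication by a cutoff function. Thus the velocity and the magnetic
field are removed together. Third, the speed of the background flow can be chosen anew after each
cutoff, so the cutoff step needs no estimates.

Several ingredients are taken from earlier work. The use of fast potential flows is Coron's
return method, and Lemma~\ref{L_flows} is a version of lemmas in \cite{C2,G}, which we reprove
for Sobolev domains. Piece-by-piece removal is used in \cite{G} for the vorticity, in \cite{CMS}
for the linearized velocity, and in \cite{R,KO} for the magnetic field. Localizing $b$ through a
potential is a familiar device; see \cite{R} for stream functions and \cite{Ta} for viscous
compressible MHD. Our existence proof adapts the classical theory \cite{S,Se} and uses the
pressure estimate of Temam~\cite{T}. The transport of the velocity as a one-form is Weber's form
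of Kelvin's theorem.

Section~\ref{sec_prelim} collects standard linear facts. Section~\ref{sec_control} proves
Theorem~\ref{T01} in seven steps, using four lemmas that are established in
Sections~\ref{sec_flows}--\ref{sec_cancel}. Section~\ref{sec_obs}, which is not needed for the
theorem, proves Proposition~\ref{P01}.

\section{Preliminaries}\label{sec_prelim}

Unless stated otherwise, function spaces are over $\Omega$, and neighbourhoods and supports are
relative to $\overline\Omega$. Repeated indices are summed. Recall that $H^{r-1}$ is an algebra
and that $H^r\subset C^1(\overline\Omega)$. We extend the normal of $\p\Omega$ to a field
$\nn\in H^{r+1}$ of unit length near $\p\Omega$.

A field $w$ is \emph{tangent} if $w\cdot\nn=0$ on $\p\Omega$, and \emph{normal} if
$w\times\nn=0$ on $\p\Omega$. By Stokes' theorem, the curl of a normal field is divergence-free
and tangent. A \emph{potential} of $b\in\HH_r$ is a normal field $A\in H^r$ with $\curl A=b$. If
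$n=2$, we regard planar fields as fields on $\Omega\times\R$ that do not depend on $x_3$.
Potentials are then scalar multiples of $e_3$, and all formulas below remain valid.

\begin{lemma}[Elliptic regularity]\label{L_ell}
Let $\theta\in H^1$ be a weak solution of $\Delta\theta=f$ in $\Omega$, $\p_\nn\theta=g$ on
$\p\Omega$.
\begin{enumerate}
\item[(i)] For $s\in\{r,r+1\}$ we have $\|\nabla\theta\|_{H^s}\lesssim\|f\|_{H^{s-1}}+\|g\|_{H^s}$.
\item[(ii)] If $g=0$, then $\|\nabla\theta\|_{W^{1,4}}\lesssim\|f\|_{L^4}$.
\end{enumerate}
Moreover,
\begin{enumerate}
\item[(iii)] every $b\in\HH_r$ that is orthogonal to $\NN$ has a potential.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (ii) is classical, since $\p\Omega$ is $C^3$; see \cite[Section~2.4]{Gr}. Orthogonality to
$\NN$ means that $b$ has no flux through hypersurfaces whose boundary lies on $\p\Omega$; see
\cite[Section~3]{ABDG}. For $n=2$ the stream function of such $b$ is constant on $\p\Omega$,
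which gives (iii). For $n=3$, \cite[Theorem~1.1(2)]{CS} gives a normal
$A\in H^{\lfloor r\rfloor+1}$ with $\curl A=b$.

The estimate in (i) is proved in \cite[Section~3]{CS} for integers
$1\le s\le\lfloor r\rfloor+1$, which suffices if $r$ is an integer. Otherwise the case $s=r$
follows by interpolation. For $s=r+1$, let $X\coloneqq e_i-\nn_i\nn$, which is tangent. Then
\[
\Delta(X\cdot\nabla\theta)=X\cdot\nabla f+2\nabla X:\nabla^2\theta+\Delta X\cdot\nabla\theta,
\qquad
\p_\nn(X\cdot\nabla\theta)=X\cdot\nabla g+(\nn\cdot\nabla X-X\cdot\nabla\nn)\cdot\nabla\theta .
\]
The case $s=r$, applied to $\theta$ and then to $X\cdot\nabla\theta$, bounds $(\nabla^2\theta)X$
in $H^r$. These vectors and $\Delta\theta$ determine $\nabla^2\theta$ near $\p\Omega$, and
interior regularity does the rest.
\end{proof}

Let $\PP$ be the Leray projection and $\QQ\coloneqq I-\PP$. Thus $\QQ f=\nabla\theta$, where
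$\Delta\theta=\Div f$ and $\p_\nn\theta=f\cdot\nn$. Both projections are bounded on $L^2$ and on
$H^r$. Let $w\in H^r$ be tangent and $z\in\HH_r$. Then $z\times w$ is normal, so
\begin{equation}\label{curl_id}
w\cdot\nabla z-z\cdot\nabla w+z\Div w=\curl(z\times w),\qquad \QQ\curl(z\times w)=0.
\end{equation}
We deduce that
\begin{equation}\label{press}
\begin{split}
\|\QQ(w\cdot\nabla z)\|_{H^r}&\lesssim\|w\|_{H^r}\|z\|_{H^r},\\
\|\QQ(w\cdot\nabla z)\|_{L^2}&\lesssim\min\{\|w\|_{L^2}\|z\|_{H^r},\ \|w\|_{H^r}\|z\|_{L^2}\}.
\end{split}
\end{equation}
The first bound follows from Lemma~\ref{L_ell}(i), because
$\Div(w\cdot\nabla z)=\p_iw_j\,\p_jz_i$, and $(w\cdot\nabla z)\cdot\nn=-z\cdot(w\cdot\nabla\nn)$
on $\p\Omega$. The first $L^2$ bound is immediate, and the second follows from \eqref{curl_id}.

We also need the linear transport equation. Let $w,f\in L^\infty(0,1;H^r)$ with $w$ tangent. For
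any datum in $H^r$, the equation $\p_tz+w\cdot\nabla z=f$ has a unique solution
$z\in C([0,1];H^r)$, and
\begin{equation}\label{transport}
\|z(t)\|_{H^s}\le C\Big(\|z(0)\|_{H^s}+\int_0^t\|f\|_{H^s}\Big),\qquad s\in\{0,r\},
\end{equation}
where $C$ depends only on $\Omega$, $r$, and a bound for the norm of $w$. Existence and the case
$s=r$ follow by extending the data to $\R^n$ and applying \cite[Theorems~3.14 and~3.19]{BCD}.
Uniqueness and the case $s=0$ follow from the energy identity, which has no boundary term. By
iteration, one may add to the equation a zeroth-order term with coefficients in
$L^\infty(0,1;H^r)$.

Finally, the flow $\Phi_t$ of a tangent field $w\in C([0,1];H^r)$ consists of $C^1$
diffeomorphisms of $\overline\Omega$. For a $C^1$ field $a$, define the pullback
$\Phi_t^*a\coloneqq(a_j\circ\Phi_t)\nabla(\Phi_t)_j$. The chain rule gives
\begin{equation}\label{lie}
\frac{\dd}{\dd t}\Phi_t^*a=\Phi_t^*(\p_ta+\LL_wa),\qquad
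\LL_wa\coloneqq w\cdot\nabla a+a_j\nabla w_j=\nabla(w\cdot a)-w\times\curl a .
\end{equation}
The map $\Phi_t^*$ and its inverse take gradients to gradients and normal fields to normal fields.

\section{3D and 2D controllability}\label{sec_control}

We say that a pair of fields on $\Omega$ can be \emph{steered} to another pair if their
restrictions to $\Omega'$ are the initial and final states of a strong solution of \eqref{mhd}.
The controls $k,l$ are the normal traces of that solution, so they have the required regularity.
Strong solutions can be concatenated, and modifying a state outside $\Omega'$ costs nothing.

\step{1} It suffices to steer $(u_0,b_0)$ to $(0,0)$ in arbitrarily short time, assuming that
$b_0$ has a potential.

\smallskip
Indeed, \eqref{mhd} is invariant under $(v,b)(t)\mapsto-(v,b)(T-t)$. Hence we can steer
$(u_0,b_0)$ to rest, wait, and then reverse a solution that steers $-(u_1,b_1)$ to rest.

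As for the potential, let $\mathcal D$ be the space of divergence-free fields in
$C_c^\infty(\omega)$, and let $\Pi$ be the $L^2$ projection onto $\NN$. By de Rham's theorem, the
orthogonal complement of $\Pi\mathcal D$ in $\NN$ is $\NN_\omega$. Thus (A2) gives
$w\in\mathcal D$ with $\Pi w=\Pi b_0$. We replace $b_0$ by $b_0-w$ and apply
Lemma~\ref{L_ell}(iii).

\step{2} (The background flows) Consider the linear space
\[
\UU\coloneqq\{V\in H^{r+1}\colon V\text{ is tangent, and }V|_{\Omega'}
\text{ is the gradient of a harmonic function}\}.
\]
Let $e^V$ be the time-one map of the flow of $V\in\UU$, and let $\GG$ be the group of all finite
compositions of such maps. These maps take every point out of $F$.

\begin{lemma}[Background flows]\label{L_flows}
If {\rm(A1)} holds, there are $g_1,\dots,g_M\in\GG$ with $g_1(F)\cap\dots\cap g_M(F)=\emptyset$.
\end{lemma}

\step{3} (The extended system) Given a tangent field $U$, we solve on all of $\Omega$ the system
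\begin{equation}\label{ext}
\begin{split}
\p_tu+v\cdot\nabla u+u_j\nabla U_j-b\cdot\nabla b+\nabla p&=0,\\
\p_tb&=\curl(v\times b),\qquad\text{where }v\coloneqq U+u .
\end{split}
\end{equation}

\begin{lemma}[Local well-posedness]\label{L_lwp}
For every $R>0$ there are $\delta,C>0$ with the following property. If
$U\in C([0,1];H^{r+1})$ is tangent and has norm at most $R$, and if $\bar u,\bar b\in\HH_r$
satisfy $\|(\bar u,\bar b)\|_{H^r}\le\delta$, then \eqref{ext} has a unique solution
$u,b\in C([0,1];\HH_r)$, $\nabla p\in C([0,1];H^r)$ with initial state $(\bar u,\bar b)$.
Moreover, $\|(u,b)(t)\|_{H^r}\le C\|(\bar u,\bar b)\|_{H^r}$.
\end{lemma}

Suppose that $U$ is a linear combination of elements of $\UU$ with coefficients that are smooth
in $t$. Then $(v,b)$ is a strong solution of \eqref{mhd}. Indeed, in $\Omega'$ we have
$U=\nabla\theta$ with $\theta$ harmonic, so
\[
\Div v=0,\qquad u_j\nabla U_j=u\cdot\nabla U,\qquad
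\p_tU+U\cdot\nabla U=\nabla(\p_t\theta+|U|^2/2).
\]

\step{4} (Transport) Let $L\subset\overline\Omega$ be compact. We call a state
$(u,b)\in\HH_r\times\HH_r$ \emph{clean near $L$} if there are a potential $A$ of $b$, an open
neighbourhood $N$ of $L$, and $\phi\in C^1(N)$ such that
\begin{equation}\label{clean}
A=0\quad\text{and}\quad u=\nabla\phi\qquad\text{in }N.
\end{equation}

\begin{lemma}[Transport]\label{L_move}
Let $V,W\in\UU$, and let $(\bar u,\bar b)$ be clean near $L$. Then $(W+\bar u,\bar b)$ can be
steered, in arbitrarily short time, to a state that is clean near $e^V(L)$.
\end{lemma}

\step{5} (Cancellation) Outside $F$, a state can be made clean at once.

\begin{lemma}[Cancellation]\label{L_cut}
Let $(u,b)$ be clean near $L\cap F$. Then there are $W\in\UU$ and a state $(u',b')$, clean near
$L$, such that $(u,b)=(W+u',b')$ in $\Omega'$.
\end{lemma}

\step{6} We steer $(u_0,b_0)$ to rest.

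\smallskip
Call a compact set $L\subset\overline\Omega$ \emph{attainable} if $(u_0,b_0)$ can be steered, in
arbitrarily short time, to a state that is clean near $L$. The empty set is attainable, since
$b_0$ has a potential. Furthermore:
\begin{enumerate}
\item[(a)] If $L$ is attainable and $g\in\GG$, then $g(L)$ is attainable. This follows by
applying Lemma~\ref{L_move} finitely many times with $W=0$.
\item[(b)] If $L\cap F$ is attainable, then so is $L$. This follows from Lemma~\ref{L_cut} and
then Lemma~\ref{L_move} with $V=0$.
\end{enumerate}
Suppose that $L\cap g(F)$ is attainable for some $g\in\GG$. Applying (a), (b), and (a) again, we
see that $g^{-1}(L)\cap F$, $g^{-1}(L)$, and $L$ are attainable. We can therefore delete the sets
$g_j(F)$ one at a time from the empty intersection
$\overline\Omega\cap g_1(F)\cap\dots\cap g_M(F)$ of Lemma~\ref{L_flows}. It follows that
$\overline\Omega$ is attainable. A state that is clean near $\overline\Omega$ has $b=0$ and
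$u=\PP u=\PP\nabla\phi=0$. This proves the existence part of Theorem~\ref{T01}.

\step{7} We prove uniqueness.

\smallskip
For a strong solution, the Elsasser fields $Z^\pm\coloneqq v\pm b$ satisfy
$\p_tZ^\pm+Z^\mp\cdot\nabla Z^\pm+\nabla p=0$. Consider two strong solutions with the same $k,l$,
and let $y^\pm$ be the differences of these fields. They are divergence-free and have zero normal
trace on $\p\Omega'$, so the pressure drops out of the energy estimate:
\[
\frac{\dd}{\dd t}\sum_\pm\|y^\pm\|_{L^2(\Omega')}^2
\le C\sum_\pm\|y^\pm\|_{L^2(\Omega')}^2-\sum_\pm\int_\Gamma(k\mp l)|y^\pm|^2 .
\]
If the incoming data agree, the boundary integrals are nonnegative, and Gronwall's inequality
gives $y^\pm=0$.

\medskip
It remains to prove the four lemmas.

\subsection{Construction of the background flows}\label{sec_flows}

\begin{proof}[Proof of Lemma~\ref{L_flows}]
Note that $\omega\ne\emptyset$ by (A1). For $x\in\overline\Omega$, let $S_x$ be $\Omega$ if
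$x\in\Omega$, and the component of $\p\Omega$ containing $x$ otherwise. We first show that the
vectors $V(x)$, $V\in\UU$, span the tangent space of $S_x$ at $x$.

Let $\xi$ be a vector in this tangent space that is orthogonal to all $V(x)$. By
Lemma~\ref{L_ell}(ii), the embedding $W^{1,4}\subset C(\overline\Omega)$, and duality, there is
$G\in L^{4/3}$ such that
\begin{equation}\label{green}
\xi\cdot\nabla\theta(x)=\int_\Omega G\,\Delta\theta
\qquad\text{for all }\theta\in W^{2,4}\text{ with }\p_\nn\theta=0 .
\end{equation}
Taking $\theta\in C_c^\infty(\Omega\setminus\{x\})$ shows that $G$ is harmonic in the connected
set $\Omega\setminus\{x\}$. Next, let $f\in C_c^\infty(\omega)$ have mean zero, and solve
$\Delta\theta=f$, $\p_\nn\theta=0$. Then $\nabla\theta\in\UU$ by Lemma~\ref{L_ell}(i), so
$\int Gf=0$. Hence $G$ is constant in $\omega$, and by analyticity it is constant almost
everywhere in $\Omega$. The right-hand side of \eqref{green} therefore vanishes for every
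admissible $\theta$. Choose
\[
\theta(y)\coloneqq\xi\cdot y-\kappa(y)\,d(y)\,\frac{\xi\cdot\nabla d(y)}{|\nabla d(y)|^2},
\]
where $\kappa$ is a smooth cutoff that equals $1$ near $\p\Omega$, is supported in
$\{\nabla d\ne0\}$, and vanishes near $x$ if $x\in\Omega$. Then $\theta\in H^{r+1}\subset W^{2,4}$,
$\p_\nn\theta=0$, and $\nabla\theta(x)=\xi$. Thus $\xi=0$, as claimed.

Now let $K\coloneqq\bigcap_{g\in\GG}g(F)$, which is a compact $\GG$-invariant subset of $F$.
Suppose that $x\in K$, and choose $V_1,\dots,V_m\in\UU$ whose values at $x$ form a basis of the
tangent space of $S_x$. By the inverse function theorem, the points
$e^{s_1V_1}\circ\dots\circ e^{s_mV_m}(x)$, with $s$ near $0$, fill a neighbourhood of $x$ in
$S_x$. They all lie in $K$. The same applies at every point of $K\cap S_x$, so this set is both
open and closed in $S_x$. Hence $S_x\subset F$, which contradicts (A1). Thus $K=\emptyset$, and
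by compactness finitely many of the sets $g(F)$ have empty intersection.
\end{proof}

\subsection{Proof of the local well-posedness lemma}

\begin{proof}[Proof of Lemma~\ref{L_lwp}]
Set $z^\pm\coloneqq u\pm b$ and $z\coloneqq(z^+,z^-)$, and let $\bar z$ be the initial value of
$z$. By \eqref{curl_id}, the system \eqref{ext} implies
\begin{equation}\label{els}
\p_tz^\pm+\PP\big((U+z^\mp)\cdot\nabla z^\pm+B^\pm z\big)=0,\qquad
B^\pm z\coloneqq u_j\nabla U_j\pm(b\Div U-b\cdot\nabla U).
\end{equation}
Here $B^\pm$ is multiplication by a matrix with entries in $C([0,1];H^r)$. Conversely, let
$z^\pm\in C([0,1];\HH_r)$ solve \eqref{els}. Half the sum of the two equations is the first
equation of \eqref{ext}, with $\nabla p\in C([0,1];H^r)$ by \eqref{press}. Half their difference
is $\p_tb=\PP\curl(v\times b)$, and $\PP$ can be dropped by \eqref{curl_id}. It therefore
suffices to solve \eqref{els}.

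Given $z$, not necessarily divergence-free or tangent, put $w^\pm\coloneqq U+\PP z^\mp$. Let
$\tilde z$ be the solution of the linear transport equations
\begin{equation}\label{iter}
\p_t\tilde z^\pm+w^\pm\cdot\nabla\tilde z^\pm=\QQ(w^\pm\cdot\nabla\PP z^\pm)-\PP B^\pm\PP z,
\qquad\tilde z(0)=\bar z .
\end{equation}
If $\|z(t)\|_{H^r}\le1$ for all $t$, then \eqref{press} and \eqref{transport} give
$\|\tilde z(t)\|_{H^r}\le C_0(\|\bar z\|_{H^r}+\int_0^t\|z\|_{H^r})$ with $C_0=C_0(R)\ge1$.
Hence, if $C_0e^{C_0}\|\bar z\|_{H^r}\le1$, the map $z\mapsto\tilde z$ preserves the set
\[
\mathcal Z\coloneqq\{z\in C([0,1];L^2)\colon
\|z(t)\|_{H^r}\le C_0e^{C_0t}\|\bar z\|_{H^r}\text{ for all }t\},
\]
which is closed in $C([0,1];L^2)$. For $z_1,z_2\in\mathcal Z$, subtract the equations
\eqref{iter} and use the $L^2$ bounds in \eqref{press} and \eqref{transport}. This gives
\begin{equation}\label{contr}
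\|(\tilde z_1-\tilde z_2)(t)\|_{L^2}\le C\int_0^t\|z_1-z_2\|_{L^2}.
\end{equation}
Thus some iterate of the map is a contraction, and there is a fixed point $z\in\mathcal Z$. It
belongs to $C([0,1];H^r)$, since it solves the transport equations \eqref{iter}.

Applying $\QQ$ to \eqref{iter} at the fixed point gives
$\p_t\QQ z^\pm+\QQ(w^\pm\cdot\nabla\QQ z^\pm)=0$. Hence
\[
\frac{\dd}{\dd t}\|\QQ z^\pm\|_{L^2}^2=\int_\Omega(\Div w^\pm)\,|\QQ z^\pm|^2 .
\]
As $\QQ\bar z=0$, we get $\QQ z=0$, and \eqref{iter} reduces to \eqref{els}. Finally, any two
solutions of \eqref{els} in $C([0,1];\HH_r)$ are fixed points that satisfy \eqref{contr} for some
$C$, so they coincide.
\end{proof}

\subsection{Transport of clean states}

\begin{proof}[Proof of Lemma~\ref{L_move}]
Let $\bar A$, $N$, $\phi$ be as in \eqref{clean} for the state $(\bar u,\bar b)$. Fix an open set
$N'\supset L$ with $\overline{N'}\subset N$. For $t\in[0,1]$ and small $\ep>0$, set
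\[
Y\coloneqq6t(1-t)V,\qquad U\coloneqq Y+\ep(1-t)W,
\]
and let $(u,b)$ be the solution of \eqref{ext} with initial state $\ep(\bar u,\bar b)$. By
Step~3 and scaling, $\ep^{-1}(v,b)(t/\ep)$ is a strong solution of \eqref{mhd} on $[0,\ep]$. It
steers $(W+\bar u,\bar b)$ to $\ep^{-1}(u,b)(1)$. We must show that $(u,b)(1)$ is clean near
$e^V(L)$.

Let $\Psi_t$ and $\Phi_t$ be the flows of $Y$ and $v$, so that $\Psi_1=e^V$. Lemma~\ref{L_lwp}
gives $\|v-Y\|_{H^r}\le C\ep$. By Gronwall's inequality, $\Phi_t^{-1}\circ\Psi_t$ tends to the
identity uniformly as $\ep\to0$. Thus, for small $\ep$,
\begin{equation}\label{incl}
\Psi_t(N')\subset\Phi_t(N)\qquad\text{for all }t\in[0,1].
\end{equation}

\emph{The magnetic field.} Along the trajectories of $v$, the field $b$ solves the linear
ordinary differential equation $\dot b=b\cdot\nabla v-b\Div v$. Since $\bar b=\curl\bar A=0$ in
$N$, we have
\begin{equation}\label{bzero}
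b(t)=0\quad\text{in }\Phi_t(N).
\end{equation}

\emph{The velocity.} With $q\coloneqq p-|u|^2/2$, the first equation of \eqref{ext} reads
$\p_tu+\LL_vu=b\cdot\nabla b-\nabla q$. By \eqref{lie} and \eqref{bzero},
\[
\Phi_1^*u(1)=\nabla\Big(\ep\phi-\int_0^1q\circ\Phi_t\,\dd t\Big)\quad\text{in }N .
\]
Hence $u(1)$ is a gradient in $\Phi_1(N)$, and this set contains $e^V(N')$.

\emph{The potential.} Let $A\in C([0,1];H^r)$ solve
\[
\p_tA+\LL_YA=(v-Y)\times b,\qquad A(0)=\ep\bar A .
\]
We transport $A$ by $Y$ rather than by $v$ because $\nabla Y\in H^r$, so that no derivative is
lost. By \eqref{lie} and \eqref{ext}, the divergence-free field $E\coloneqq\curl A-b$ satisfies
\[
\p_tE=\curl(Y\times E)=-Y\cdot\nabla E+E\cdot\nabla Y-E\Div Y,\qquad E(0)=0 .
\]
The $L^2$ estimate gives $E=0$. Moreover, \eqref{lie} yields
\[
\Psi_1^*A(1)=\ep\bar A+\int_0^1\Psi_t^*\big((v-Y)\times b\big)\,\dd t .
\]
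The right-hand side is normal, because $v-Y$ and $b$ are tangent. It vanishes in $N'$, by
\eqref{incl} and \eqref{bzero}. Therefore $A(1)$ is a potential of $b(1)$ that vanishes in the
neighbourhood $e^V(N')$ of $e^V(L)$.
\end{proof}

\subsection{The cancellation}\label{sec_cancel}

\begin{proof}[Proof of Lemma~\ref{L_cut}]
Let $A$, $N$, $\phi$ be as in \eqref{clean}, with $N\supset L\cap F$. Take a smooth function
$\zeta$, compactly supported in $N$, that equals $1$ in an open set $N'\supset L\cap F$. Since
$\nabla\phi=u\in H^r$, we have $\zeta\phi\in H^{r+1}$. The field
\[
m\coloneqq u-\nabla(\zeta\phi)\in H^r
\]
vanishes in $N'$ and satisfies $\PP m=u$. The compact sets $L\setminus N'$ and $F$ are disjoint,
so there are smooth functions $\chi$ and $\eta$ with disjoint supports such that $\chi=1$ near
$L\setminus N'$ and $\eta=1$ near $F$. Define
\[
u'\coloneqq\PP\big((1-\chi)m\big),\qquad
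b'\coloneqq\curl\big((1-\chi)A\big),\qquad
W\coloneqq\eta\,\PP(\chi m).
\]
Then $(W+u',b')=(u,b)$ in $\Omega'$. The field $(1-\chi)A$ is normal, and
$b'=(1-\chi)b-\nabla\chi\times A\in H^r$, so $b'\in\HH_r$. Both $(1-\chi)A$ and $(1-\chi)m$
vanish near $L$, and $u'$ differs from $(1-\chi)m$ by a gradient. Hence $(u',b')$ is clean near
$L$.

It remains to check that $W\in\UU$. Clearly $W$ is tangent. Write
$\PP(\chi m)=\chi m+\nabla\theta$ with $\theta\in H^{r+1}$. Outside $\supp\chi$ we have
$\Delta\theta=0$ and $\p_\nn\theta=0$. Thus $W=\eta\nabla\theta$ is the gradient of a harmonic
function in $\Omega'$. Furthermore,
\[
\Delta(\eta\theta)=2\nabla\eta\cdot\nabla\theta+\theta\Delta\eta\in H^r,\qquad
\p_\nn(\eta\theta)=\theta\,\nn\cdot\nabla\eta\quad\text{on }\p\Omega,
\]
and $\theta\,\nn\cdot\nabla\eta\in H^{r+1}$. Lemma~\ref{L_ell}(i) gives $\eta\theta\in H^{r+2}$,
so $W=\nabla(\eta\theta)-\theta\nabla\eta\in H^{r+1}$.
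\end{proof}

This completes the proof of Theorem~\ref{T01}.

\section{Obstructions}\label{sec_obs}

\begin{proof}[Proof of Proposition~\ref{P01}]
(i) The field $v$ is $C^1$ and tangent on $S$, so its flow maps $S$ onto $S$. Along this flow
$\dot b=b\cdot\nabla v$, and so $b$ remains zero on $S$.

(ii) Let $A\in H^r(\Omega)$ be an extension of $\int_0^Tv\times b\,\dd t$. Then
$E\coloneqq b_1-b_0-\curl A\in H^1(\Omega)$ vanishes in $\Omega'$, and $\nn\times A$ vanishes on
$\Sigma$. By Hardy's inequality outside the Lipschitz domain $\Omega'$, and since $A\in C^1$,
\begin{equation}\label{hardy}
E/\dist(\cdot,F)\in L^2(\omega),\qquad
|\nn\times A|\lesssim\dist(\cdot,\Sigma)\quad\text{on }\p\Omega .
\end{equation}
Let $h$ be an element of $\NN$ or the gradient of a Lipschitz function. Integration by parts gives
\[
\int_\Omega(b_1-b_0)\cdot h
=I(h)\coloneqq\int_\omega E\cdot h+\int_{\p\Omega\setminus\Sigma}(\nn\times A)\cdot h,
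\]
where only the tangential part of $h$ enters the last term. In particular, $I(\nabla\psi)=0$ for
every Lipschitz function $\psi$.

Now let $h\in\NN_\omega$, so that $h=\nabla\phi$ with $\phi\in C^1(\overline\Omega\setminus F)$.
Take a smooth function $\rho$ with $\rho=0$ on $[0,1]$ and $\rho=1$ on $[2,\infty]$, and set
\[
\zeta_\delta\coloneqq\rho\big(\dist(\cdot,\Sigma)/\delta\big)\,\rho\big(\dist(\cdot,F)/\delta'\big).
\]
Here $\delta'\in(0,\delta)$ is so small that $\zeta_\delta$ equals its first factor on
$\p\Omega$. Then $|\nabla\zeta_\delta|\lesssim1/\dist(\cdot,F)$ in $\omega$, and the tangential
gradient of $\zeta_\delta$ on $\p\Omega$ is bounded by $C/\dist(\cdot,\Sigma)$. Also,
$\zeta_\delta=1$ near any given point outside $F$ once $\delta$ is small. Take
$\psi=\zeta_\delta\,j\tanh(\phi/j)$, and let first $\delta\to0$ and then $j\to\infty$. By
\eqref{hardy} and dominated convergence, $I(h)=0$. This proves (ii).

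For the last assertion, sufficiency is Theorem~\ref{T01}. If (A1) fails for a component $S$,
choose a constant vector $a$ (with $a=e_3$ if $n=2$) such that $\nabla d\times a\not\equiv0$ on
$S$. By (i), the state $(0,0)$ cannot be joined to $(0,\curl(d\,a))$. If $0\ne h\in\NN_\omega$,
then by (ii) the state $(0,0)$ cannot be joined to $(0,h)$.
\end{proof}

Finally, we show why incoming data appear in the uniqueness statement. Let
$\Omega'=\{0<x_1<1,\ x_2^2+x_3^2<1\}$, and let $\Gamma$ consist of the two bases. Take a smooth
function $H$ with $H(0)=H'(0)=H'(T)=0$ and $H(T)=3$. For every $f\in C_c^\infty((-2,-1))$, the
fields
\[
b=f(x_1-H(t))\,(0,-x_3,x_2),\qquad v=H'(t)e_1+b,\qquad p=-H''(t)x_1
\]
solve \eqref{mhd} with $k=H'(t)\,e_1\cdot\nn$ and $l=0$. All these solutions have the same $k$
and $l$, and they all start and end at rest.

\end{document}
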